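# Infinite delay-induced multistability near a saddle-node bifurcation on a limit cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add time-delayed feedback to an arbitrary analytic system just below a generic saddle-node bifurcation on a limit cycle. We prove that weak feedback creates curves of homoclinic loops to a saddle-focus. On a residual subset of suitable such curves, infinitely many exponentially stable periodic orbits coexist with the stable node, at fixed finite gain and delay. The proof rests on a delayed Riccati equation, continued through its pole, which describes the scaling limit of all these systems.

## 1. Introduction

Feedback proportional to the difference between the delayed and the present state was introduced by Pyragas [1992] to stabilize periodic orbits. It can also create them. Hizanidis, Aust and Schöll [2008] applied it to a planar model of a saddle-node bifurcation on a limit cycle (SNIPER). They found numerically homoclinic loops to a saddle-focus, and limit cycles coexisting with the rest state, as the theory of Shilnikov [1965] suggests.

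Later work related multistability to long delays. Branches of periodic orbits reappear and overlap as the delay grows [Yanchuk & Perlikowski, 2009; Sieber et al., 2013]. Laing and Krauskopf [2022] computed these branches for a theta neuron with Dirac-pulse feedback. For pulsed oscillators the number of regimes can grow combinatorially [Klinshov et al., 2015]. These mechanisms give finitely many stable orbits at each delay.

Infinitely many stable orbits are known for specially constructed feedback functions [Vas, 2011], and for the delayed Duffing oscillator, where their amplitudes are unbounded [Fiedler et al., 2020]. For ordinary differential equations, Ovsyannikov and Shilnikov [1987, 1991] proved that systems with infinitely many stable cycles are dense among those with a suitably dissipative saddle-focus loop. To use their mechanism in a given delay equation, one must prove that a loop exists, that it is nondegenerate, and that its saddle index varies through the right range. Such global information is hard to obtain. Chaos in the Mackey–Glass equation, for example, was recently proved with computer assistance [Hénot et al., 2026].

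Here we carry out these steps analytically for every generic analytic SNIPER system, in any dimension.

## 2. The model

We consider

$$\dot z=f(z,\mu)+K\,[z(t-\tau)-z(t)],\qquad z\in\mathbb R^d,\quad K,\tau>0,\tag{1}$$

where $f$ is smooth, and real analytic in $z$. We assume a generic SNIPER bifurcation at $\mu=0$.

**(S)** The origin is a fixed point of $f(\cdot,0)$ with a simple eigenvalue $0$. All other eigenvalues have negative real part. The null vectors $e$ (right) and $\ell$ (left) can be scaled so that $\ell\cdot e=1$ and $\ell\cdot D^2f(e,e)=2$, and then $\ell\cdot\partial_\mu f>0$. The unstable separatrix $\gamma(s)$ returns to the origin outside the strong stable manifold.

For small $\mu<0$ there are a stable node and a saddle $z_s$, whose unstable eigenvalue satisfies $a\asymp|\mu|^{1/2}$. The model of Hizanidis et al. is

$$f=\big(x(1-x^2-y^2)+y(x-b),\ \ y(1-x^2-y^2)-x(x-b)\big).$$

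It satisfies (S) at the point $(1,0)$, with $\mu=b-1$ and $a=\sqrt{1-b^2}$.

The *saddle index* of $z_s$ in Eq. (1) is $\nu=-\operatorname{Re}\Lambda_s/\Lambda_u$, where $\Lambda_s$ and $\Lambda_u$ are the leading stable and the unstable eigenvalue. The saddle quantity is $(1-\nu)\Lambda_u$.

**Theorem.** *Assume (S), and let $I\subset(\frac12,\infty)$ be an open interval. There are $\mu_0<0$ and $C>1$ with the following property. For every $\mu\in(\mu_0,0)$, the $(K,\tau)$ plane contains an analytic arc $H$ along which $z_s$ is a saddle-focus with a homoclinic loop. The arc is parametrized by $\nu$ in a subinterval of $I$, and on it both $K/a$ and $a\tau$ lie in $[1/C,C]$. If $I\subset(\frac12,1)$, then:*

1. *For a residual, hence dense and uncountable, set of points of $H$, infinitely many exponentially stable periodic orbits coexist with the stable node.*
2. *For every $N$, at least $N$ such orbits coexist on an open set of $(K,\tau)$ whose closure contains $H$.*
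3. *At every point of $H$ and for every $N$, a Poincaré map has an invariant set conjugate to the full shift on $N$ symbols.*

## 3. Linear stability analysis

We use the standard theory of spectral decompositions, adjoints and local invariant manifolds [Hale & Verduyn Lunel, 1993].

Each eigenvalue $\lambda_f$ of $Df$ at a fixed point contributes the roots of $\Lambda+K-\lambda_f=Ke^{-\Lambda\tau}$. If $\operatorname{Re}\lambda_f<0$, comparing moduli excludes $\operatorname{Re}\Lambda\ge0$. So the node is always stable.

Near the saddle we measure time in units of $\tau$ and put

$$\varepsilon=1/\tau,\qquad \alpha=a\tau,\qquad B=K\tau,\qquad A=\alpha-B.$$

We keep $(\alpha,B)$ in a compact subset of the open positive quadrant. Then $\mu=O(\varepsilon^2)$, and $\mu\to0$ means $\varepsilon\to0$. Write $z=z_s+\varepsilon Y$ with $Y=(u,v)$. Here $u$ is the component along the unstable eigenvector $e+O(\varepsilon)$ of $Df(z_s)$, and $v$ is the stable component. Equation (1) becomes

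$$u'=Au+Bu(t-1)+Q_1(Y),\qquad v'=(\mathcal J/\varepsilon-B)v+Bv(t-1)+Q_2(Y).\tag{2}$$

The matrix $\mathcal J$ is uniformly stable. For bounded $\varepsilon Y$ we have $Q=O(|Y|^2)$ and

$$Q_1=u^2+O(|v||Y|+\varepsilon|Y|^2+\varepsilon|Y|^3),$$

with the corresponding bounds for $DQ$.

The linear $v$-equation decays at any prescribed rate when $\varepsilon$ is small, with uniform constants. The relevant eigenvalues therefore solve

$$\lambda=A+Be^{-\lambda}.$$

The roots are simple. They are one real root $\lambda_0>0$ and pairs $\lambda_j,\bar\lambda_j$ with $(2j-1)\pi<\operatorname{Im}\lambda_j<2j\pi$ and strictly decreasing real parts. We write $\lambda_1=-\rho+i\omega$, so that $\nu=\rho/\lambda_0$.

**Curves of constant saddle index.** For $h>0$ let $W$ solve $We^W=he^h$ with $\pi<\operatorname{Im}W<2\pi$. For $\nu>0$ put

$$\lambda_0=\frac{h-\operatorname{Re}W}{1+\nu},\qquad A=\lambda_0-h,\qquad B=he^{\lambda_0}.$$

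Then $\lambda_1=A+W$, and the saddle index is $\nu$. We use $(h,\nu)$ as analytic coordinates. As $h\to0$ at fixed $\nu$, we have $A\to\infty$ and $B=|W|e^{-\nu\lambda_0}\to0$. Since $B>h$, there is a first value $h_*$ at which $B=9/2$.

**Lemma 1.** *If $B=9/2$ and $\nu>1/2$, then $\alpha<9/4$.*

*Proof.* Otherwise $A\ge-9/4$. Then $A+Be^{-0.49}>0.49$, so $\lambda_0>0.49$ and $\rho>0.245$. The number $W=\lambda_1-A=Be^{\rho}e^{-i\omega}$ satisfies $-3\rho<\operatorname{Re}W<2.005$. Hence $\cos\omega<1/2$ and $\omega<5\pi/3$. This gives

$$20.25\,(1+2\rho+2\rho^2)\le|W|^2<(5\pi/3)^2+2.005^2+9\rho^2,$$

which is false for $\rho>0.245$. ∎

**Local behaviour.** The unstable coordinate

$$X(t)=u(t)+B\int_{t-1}^te^{-\lambda_0(s+1-t)}u(s)\,ds\tag{3}$$

satisfies $X'=\lambda_0X+Q_1$. We need two local facts for $\rho>0$. Their constants are independent of small $\varepsilon$ and locally uniform in $(A,B)$. They also hold for the scalar equation with $Q_1=u^2$. We write $Y_t$ for the segment of $Y$ on $[t-1,t]$.

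**(L1)** There are $\delta,\delta'>0$ such that a solution with $\|Y_T\|<\delta'$ has one of two fates. Either it keeps $|X|<\delta$ and decays at a uniform exponential rate, or it crosses $X=\pm\delta$ transversally. At the first crossing, $u$ has the sign of $X$ on the whole preceding delay interval.

This is the usual saddle-point property. While $|X|\le\delta$, variation of constants bounds the stable component by $O(\delta'+\delta^2)$, and the unstable eigenfunction is positive.

**(L2)** Add to the linear part of (2) a term $\mathcal E(t)Y$, with $\|\mathcal E(t)\|\le Ce^{-ct}$ and $c>0$. Fix $\beta$ with $\rho<\beta<-\operatorname{Re}\lambda_2$.

- (a) If $Y=o(e^{-\rho t})$, then $\|Y_t\|\le C'e^{-\beta(t-T')}\|Y_{T'}\|$ for $t\ge T'$, with uniform $C'$ and $T'$.
- (b) In the scalar case, a solution whose initial segment is nonzero and has at most two sign changes is not $O(e^{-\beta t})$.

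For (a), use variation of constants, integrating the modes $\lambda_0,\lambda_1,\bar\lambda_1$ from $+\infty$ and the others from $T'$. For large $T'$ the resulting operator is a contraction in the supremum norms with weights $e^{\rho t}$ and $e^{\beta t}$. Its fixed point is the same in both.

For (b), we use two known results on $y'=k(t)y+By(t-1)$ with $k$ bounded and continuous and $B>0$. The number of sign changes on $[t-1,t]$, rounded up to an even integer, does not increase [Mallet-Paret & Sell, 1996]. If this number is finite, a nontrivial solution cannot decay faster than every exponential [Cao, 1990; Garab, 2020].

Suppose the solution in (b) were $O(e^{-\beta t})$. Repeating the argument for (a) at successive eigenvalues shows that it is asymptotic to a nonzero mode $\operatorname{Re}(c\,e^{\lambda_jt})$ with $j\ge2$. Since $\operatorname{Im}\lambda_j>3\pi$, it has at least three sign changes on some late delay interval. This is a contradiction.

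## 4. Global bifurcation analysis

### 4.1 The limit equation

Without delay, the reduction of a SNIPER to a Riccati equation is classical [Ermentrout & Kopell, 1986], as is the replacement of spikes by kicks [Hoppensteadt & Izhikevich, 1997]. Here the algebraic tails of the spike also survive in the limit.

By (S), $\ell\cdot\gamma(s)=-1/s+O(s^{-2}\log|s|)$ as $|s|\to\infty$, and the component of $\gamma$ transverse to $e$ is $O(s^{-2})$. Define

$$m=\lim_{R\to\infty}\int_{-R}^R\ell\cdot\gamma\,ds,\qquad \Phi(t)=-\log|t|+m\mathbf 1_{t>0}.$$

For the planar model $m=\pi/2$. Our argument works for every real $m$.

The limit equation is

$$w'=w^2+Aw+Bw(t-1).\tag{4}$$

Its fixed points are the saddle $0$ and the node $-\alpha$. On the positive branch of the unstable manifold of $0$, both $w$ and $w'$ are positive, because $B>0$. There is no positive fixed point, so this branch blows up. We place the blow-up at $t=0$ and continue $w$ by two rules:

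- $w=-1/t+O(1)$ on both sides of $t=0$;
- $w-B\Phi(t-1)$ is continuous at $t=1$.

The first rule determines $w$ because $1/w$ solves a regular equation. The second says that the delayed term is the distribution $\bar w=\mathrm{p.v.}\,w+m\delta_0$. The solution continues until a possible second blow-up.

**Lemma 2.** *Let $\varepsilon\to0$ while $(A,B)$ converges to a point with $\rho>0$, and suppose that $w$ exists up to time $T>3$. After a time shift, the positive unstable branch of (2) converges to $(w,0)$ locally uniformly on $(-\infty,T]\setminus\{0,1\}$, and in $L^1$ near $t=1$. Near $t=1$ it is $O(|\log\varepsilon|)$.*

*Proof.* **Before the spike.** The local unstable manifolds obey uniform exponential bounds, and $v=O(\varepsilon)$ while $Y$ is bounded. Thus $Y\to(w,0)$ on $(-\infty,-t_0]$ for each $t_0>0$. In particular $z(t-1)=O(\varepsilon)$ for $t\le1/2$.

**The spike.** The closure of $\gamma$ is a normally attracting invariant circle of $f(\cdot,0)$ with zero tangential exponent. It is therefore $C^k$ for every $k$ [Fenichel, 1971]. In tubular coordinates $(\varphi,r)$ with an adapted normal metric, the unperturbed flow is

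$$\dot\varphi=\Omega(\varphi)+O(|r|),\qquad \dot r=\mathcal N(\varphi)r+O(|r|^2),\qquad r\cdot\mathcal Nr\le-c|r|^2.$$

Dots refer to the original time. We have $\Omega\asymp\Delta^2$, where $\Delta=\operatorname{dist}(\varphi,2\pi\mathbb Z)$.

For $t\le1/2$, the feedback and the change of $\mu$ perturb this flow by $O(\varepsilon(\varepsilon+\Delta+|r|))$. Put $g=\varepsilon+\min(\Delta,\Delta_0)$ with $\Delta_0$ small and fixed. While $|r|/g$ is small, $|\dot g|\le cg/4$, so the derivative of $|r|/g$ is at most $-\frac c2|r|/g+C\varepsilon$. At the saddle $|r|/g=O(\varepsilon)$. Hence

$$r=O(\varepsilon(\varepsilon+\Delta)),\qquad \varepsilon\varphi'=\Omega(\varphi)+O(\varepsilon(\varepsilon+\Delta)).\tag{5}$$

Write the point of the circle with coordinate $\varphi\in(0,2\pi)$ as $\gamma(\chi/\varepsilon)$. Then $\Delta\asymp\varepsilon/(\varepsilon+|\chi|)$, and (5) gives

$$\chi'=1+O(\varepsilon+|\chi|)\qquad(|\chi|\le1).$$

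At time $-t_0$ we have $\chi=O(t_0)$, for arbitrarily small $t_0$. So $\chi$ vanishes at a time tending to $0$, which we take as the new time origin. On a fixed small interval $|t|\le t_0$ we obtain $\chi=t+O(t^2+\varepsilon^2)$. Since $\dot\gamma=O((1+s^2)^{-1})$, it follows that $z(t)=\gamma(t/\varepsilon)+O(\varepsilon)$. That is,

$$u=\Phi_\varepsilon'+O(1),\qquad v=O\Big(1+\frac{\varepsilon}{t^2+\varepsilon^2}\Big),\qquad \Phi_\varepsilon(t)=\int_{-1/\varepsilon}^{t/\varepsilon}\ell\cdot\gamma\,ds.\tag{6}$$

On compact subsets of $(0,1)$, Eq. (2) is regular again. By (6), every limit of $u$ there is $-1/t+O(1)$ near $0$, so it equals $w$.

**The delayed spike.** We have $\Phi_\varepsilon\to\Phi$ in $L^2$ near $0$, and $\Phi_\varepsilon=O(|\log\varepsilon|)$. Near $t=1$ put $\tilde u=u-B\Phi_\varepsilon(t-1)$. While $\tilde u$ is bounded, (2) and (6) give $v=O(1)$ and $\int|v|=O(\varepsilon\log^2\varepsilon)$. Therefore

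$$\tilde u'=u^2+Au+B\,(u-\Phi_\varepsilon')(t-1)+o_{L^1}(1).$$

The delayed term is bounded and converges almost everywhere. Gronwall's inequality with integrable coefficients gives $\tilde u\to w-B\Phi(t-1)$ uniformly, which also justifies the boundedness assumption. At later times the delayed terms converge in $L^1$, and the claim follows. ∎

The same argument shows that $w$ depends continuously on $(A,B)$.

### 4.2 Homoclinic orbits of the limit equation

For $t>0$ define $X$ by (3), with $w$ in place of $u$ and $\bar w$ under the integral. The logarithms and the jumps at $t=1$ cancel. So $X$ is continuous, and $X'=\lambda_0X+w^2$.

**Lemma 3.** *If $B\le9/2$, exactly one of the following holds:*

- *type $(+)$: $X(t)>0$ for some $t>0$;*
- *type $(-)$: $w<0$ on $[t-1,t]$ for some $t>2$;*
- *type $(0)$: $w(t)\to0$ as $t\to\infty$.*

*Types $(+)$ and $(-)$ are open in the parameters.*

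*Proof.* Openness follows from continuous dependence. Once $X$ is positive, it grows. Once $w$ is negative on a delay interval, it stays negative. Then $X\le w<0$ and $X'\le(\lambda_0-|w|)X$, which prevents $w\to0$. So the types exclude each other.

Suppose $X\le0$ throughout. Then $w^2$ is locally integrable for $t>0$, so there is no second blow-up. Consider $t\ge3$. At a new minimum below $-\alpha$ we would have $w'\ge w(w+\alpha)>0$, so $w$ is bounded below. Then $X\le0$ bounds it above. Moreover,

$$\frac{d}{dt}\Big(\frac{w^3}3+\frac{\alpha w^2}2\Big)=w'^2+Bw'\int_{t-1}^tw'(s)\,ds.$$

We integrate over $[4,t]$ and apply Plancherel's theorem to $w'\mathbf 1_{[4,t]}$. Since $\sin k/k\ge-0.22$ for all real $k$,

$$(1-0.22B)\int_4^tw'^2\le\text{const}.$$

Thus $w'\in L^2$. As $w''$ is bounded, $w'\to0$, and $w$ tends to $0$ or to $-\alpha$. ∎

**Lemma 4.** *Fix $\nu>1/2$. Small values of $h$ are of type $(-)$, and $h_*$ is of type $(+)$.*

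*Proof.* **Small $h$.** Put $w(t)=A\tilde w(At)$. Then

$$\tilde w'=\tilde w^2+\tilde w+(B/A)\,\tilde w(s-A),$$

where $A\to\infty$ and $B/A\to0$. For $s<0$ we have $0<\tilde w\le1/|s|$, so the delayed term is at most $B/A$ for $s\le A-1$. Hence $\tilde w=-1/s+O(1)$ uniformly near $0$. On $[1,A-1]$, $\tilde w$ is uniformly close to the free solution $1/(e^{-s}-1)$, which tends to the attracting point $-1$.

On $[A-1,A+1]$ it follows that $\tilde w-(B/A)\Phi(s-A)\to-1$ uniformly. On $[A+1,2A+1]$, the modulus of the delayed term has integral $O(B/A)$ over every unit interval. So $\tilde w\to-1$ uniformly on this full delay interval, which is type $(-)$.

**The value $h_*$.** The function $\hat w=w+A/2$ solves

$$\hat w'=\hat w^2+V,\qquad V(t)=Bw(t-1)-A^2/4,$$

and $V$ is increasing for $t<1$. If the type is not $(+)$, then $\hat w$ exists on $(0,1)$ and grows only logarithmically at $1$. Integration by parts gives

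$$0\le2\int_0^1(\pi\cos\pi t+\hat w\sin\pi t)^2dt=\pi^2-\bar V,\qquad \bar V=2\int_0^1V\sin^2\pi t\,dt.$$

We show that $\bar V>\pi^2$. Put $k^2=V(0)$, where $k$ may be imaginary. The claim is clear if $k^2\ge\pi^2$. Otherwise, use $\hat w'\le\hat w^2+k^2$ on $(-1,0)$ and compare backwards from the pole. This gives $\hat w(-s)\ge k\cot ks$, so

$$V(1-s)\ge C_0+Bk\cot ks\quad(0<s\le1),\qquad C_0=\frac{B^2-\alpha^2}{4}>\frac{243}{64}.\tag{7}$$

The bound on $C_0$ comes from Lemma 1. Taking $s=1$ in (7) excludes $k^2\le\pi^2/4$. Using (7) for $s<1/2$ and $V(1-s)\ge k^2$ for $s>1/2$, we find

$$\bar V\ge\frac{C_0+k^2}2+2B\int_0^{1/2}k\cot(ks)\sin^2(\pi s)\,ds.$$

By the partial fraction expansion of the cotangent, the right side is concave in $k^2\in[\pi^2/4,\pi^2]$. Its values at the two ends are

$$\frac{C_0}2+\frac{\pi^2}8+\frac{27}4>9.88,\qquad \frac{C_0}2+\frac{\pi^2}2+\frac92>11.$$

Both exceed $\pi^2<9.87$. ∎

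### 4.3 Homoclinic orbits of the full system

Fix $\nu_0\in I$, and consider $0<h\le h_*$ on the line $\nu=\nu_0$. Let $h_+$ be the infimum of the values of type $(+)$. Let $h_-$ be the supremum of the values of type $(-)$ below $h_+$. By Lemmas 3 and 4, the interval $[h_-,h_+]$, possibly a single point, is of type $(0)$.

By (L1) and compactness, there is a common time $T>3$ with $\|w_T\|<\delta'$ on a neighbourhood of this interval. Inside this neighbourhood choose a rectangle $\mathcal R$ in $(h,\nu)$, thin in $\nu$, such that $w$ exits through $X=-\delta$ on its left side and through $X=+\delta$ on its right side.

By Lemma 2, the same statements hold for the unstable branch of (2) when $|\mu|$ is small. Both exits are open conditions. Therefore every segment $\nu=\text{const}$ in $\mathcal R$ contains a point with no exit. By (L1), the branch is then a homoclinic loop $\Gamma$.

For fixed $\mu$, the time-one map and its local invariant manifolds are analytic in the parameters. So the set of points with no exit is locally the zero set of an analytic function. Unless it contains an open set, it is a locally finite union of points and analytic arcs. Since $\nu$ takes a whole interval of values on it, in either case it contains an analytic arc $H$ parametrized by $\nu$. The bounds on $K/a=B/\alpha$ and $a\tau=\alpha$ hold on all of $\mathcal R$. This proves the first assertion of the Theorem.

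### 4.4 Nondegeneracy of the loops

Write (2) as $Y'=\mathcal AY+BY(t-1)+Q(Y)$. The adjoint equation along $\Gamma$ is

$$-p'=(\mathcal A+DQ(Y(t)))^{\mathsf T}p+Bp(t+1).$$

A contraction argument, uniform in $\varepsilon$, gives a solution with $p=e^{-\lambda_0t}((1,0)+o(1))$ as $t\to\infty$. We continue it backwards. The pairing

$$\langle p,y\rangle_t=p(t)\cdot y(t)+B\int_{t-1}^tp(s+1)\cdot y(s)\,ds$$

is constant for solutions $y$ of the variational equation. It therefore vanishes on the tangent space of the local stable manifold.

**Lemma 5.** *For small $|\mu|$, every loop found in Section 4.3 satisfies*

$$Y(t)\ne o(e^{-\rho t})\quad(t\to+\infty),\qquad p(t)\ne o(e^{-\rho|t|})\quad(t\to-\infty).$$

*Proof.* Suppose one condition fails along a sequence $\varepsilon\to0$ with converging parameters. The limit $w$ is of type $(0)$.

**First condition.** Write $Q(Y)=\mathcal E(t)Y$. By (L1), (L2a) and Lemma 2, $w=O(e^{-\beta t})$.

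Let $\check w$ be $w$ times the integrating factor $\exp(-\int(w+A))$. Then $\check w'$ has the sign of $w(t-1)$. On $(0,1)$, $\check w$ is strictly increasing, while $w$ runs from $-\infty$ to $+\infty$. So $w$ has exactly one zero $t_1$ there, and it is also positive just after $t=1$.

Consequently, for small $t_2>0$, $\check w$ decreases on $(1,1+t_1)$ and increases on $(1+t_1,2+t_2)$. Thus $w$ has at most two sign changes on $[1+t_2,2+t_2]$. This contradicts (L2b).

**Second condition.** Write $p=(p_1,p_2)$. On compact subsets of $t>0$, Lemma 2 gives $DQ=O(|\log\varepsilon|)$ and $\partial_uQ_1\to2w$ in $L^1$. The equation for $p_2$ contracts backwards at a rate of order $1/\varepsilon$. Hence $p_2\to0$, and $p_1$ converges to a solution of

$$-q'=(2w+A)q+Bq(t+1).\tag{8}$$

This limit is positive for large $t$, and therefore for all $t>0$.

To cross the spike, put $M_\varepsilon=1+\sup_{|t|\le t_0}|p|$. In the tubular coordinates, using $r=O(\varepsilon)$, the components of the covector $p$ satisfy

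$$-p_\varphi'=\varepsilon^{-1}\Omega'(\varphi)p_\varphi+O(M_\varepsilon),\qquad -p_r'=\varepsilon^{-1}\big(\mathcal N^{\mathsf T}p_r+O(|p_\varphi|)\big)+O(M_\varepsilon).$$

We have $\Omega'=O(\Delta)$ and $\Omega\asymp\Delta^2\asymp\varepsilon^2/(\varepsilon^2+t^2)$. So (5) gives $(\Omega p_\varphi)'=O(\Omega M_\varepsilon)$. Integrating from $\pm t_0$ towards $0$, and integrating $p_r$ backwards from $t_0$, yields

$$\sup_{|t|\le t_0}|p|\le C\big(|p_\varphi(-t_0)|+|p(t_0)|+(t_0+\varepsilon)M_\varepsilon\big),$$

with $C$ independent of small $t_0$. At time $-t_0$, $p_\varphi$ equals a fixed multiple of $p_1$ up to $O(\varepsilon M_\varepsilon)$. Fixing $t_0$ small, we obtain

$$M_\varepsilon\le C'(1+|p_1(-t_0)|).$$

A subsequence of $p/M_\varepsilon$ therefore converges locally uniformly on $t\ne0$ to $(q,0)$, where $q$ is bounded near $0$ and solves (8) on each half-line. Either $q>0$ on $t>0$, or $q=0$ there and $q(-t_0)\neq0$.

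Put $\check q=q\exp\int(2w+A)$. On $(-1,0)$ it is strictly decreasing in the first case, and a nonzero constant in the second. So $q$ has a fixed sign on some interval $(-t_2,0)$, and $\check q$ is monotone on $(-1-t_2,-1)$ as well. Thus $q$ is nontrivial, with at most two sign changes on $[-1-t_2,-t_2]$.

In reversed time the adjoint equation has the form required in (L2). Part (a) gives $q=O(e^{-\beta|t|})$ as $t\to-\infty$, and part (b) forbids this. ∎

## 5. Delay-induced multistability

From now on $\mu$ is fixed and $I\subset(\frac12,1)$. All estimates are uniform on a small compact subarc of $H$, and all objects depend continuously on $\nu$.

### 5.1 The return map

We derive a Shilnikov-type expansion (compare [Deng, 1989]) directly in the phase space of the delay equation.

Let $F$ be the time-one map. Choose an analytic chart $(\xi,\eta)\in\mathbb R\times E$, tangent to the spectral splitting, in which the local stable and unstable manifolds are $\{\xi=0\}$ and $\{\eta=0\}$. Let $\Gamma$ leave along $\xi>0$. Then

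$$F(\xi,\eta)=(\Lambda(\xi,\eta)\,\xi,\ M(\xi,\eta)\,\eta),\qquad \Lambda(0,0)=e^{\lambda_0},\quad M(0,0)=L_1\oplus L_2.$$

Here $L_1=e^{\mathcal A_1}$ acts on the plane $E_1$ belonging to $\lambda_1,\bar\lambda_1$, with projection $\pi_1$, and $\|L_2^j\|=O(e^{-\beta j})$.

Prescribe $\eta_0=\eta$ and $\xi_n=\zeta$ in small complex balls. By contraction there is a unique orbit $(\xi_j,\eta_j)_{j=0}^n$ near the saddle. It is analytic in $(\zeta,\eta)$, and $|\xi_j|\le C\vartheta^{n-j}$, $|\eta_j|\le C\vartheta^j$ for some $\vartheta<1$. We claim that

$$\xi_0=e^{-\lambda_0n}\big(c_s(\eta)c_u(\zeta)+o(1)\big),\qquad \eta_n=U(\zeta)L_1^nS(\eta)+o(e^{-\rho n}).\tag{9}$$

With $(\zeta_{-j},0)$ the backward orbit of $(\zeta,0)$, the coefficients are

$$c_s=\prod_{j\ge0}\frac{e^{\lambda_0}}{\Lambda(F^j(0,\eta))},\qquad c_u=\lim_j e^{\lambda_0j}\zeta_{-j},$$

$$S=\lim_j L_1^{-j}\pi_1F^j(0,\eta),\qquad U=\lim_j M(\zeta_{-1},0)\cdots M(\zeta_{-j},0)L_1^{-j}.$$

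Indeed, along the orbit $\Lambda$ and $M$ differ from their values at the origin by the summable amount $O(\vartheta^j+\vartheta^{n-j})$. By the discrete Gronwall inequality, deleting the first and last $N$ factors from the product of the $M$'s leaves

$$(L_1\oplus L_2)^{n-2N}+O(\vartheta^Ne^{-\rho(n-2N)}).$$

The same estimate shows that the limits exist. As $n\to\infty$, the deleted factors converge to those along the two invariant manifolds. Letting $N\to\infty$ then gives the second formula in (9). The scalar product of the $\Lambda$'s gives the first. By Cauchy's estimates, the errors in (9) are also small in $C^1$.

Let $\Sigma$ be a small section $\{\eta-\eta^*\in E_0\}$, where $E_0$ is a hyperplane in $E$, transverse to $\Gamma$ at a late point $(0,\eta^*)$. Shift time so that $\Gamma_s=(\zeta(s),0)$ lies in the chart for $s\le2$. Let $G$ follow the semiflow from a neighbourhood of $\Gamma_s$ to $\Sigma$. It is $C^2$, since we may take the flight time larger than three delays.

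The derivative $DG(\Gamma_s)$ annihilates the $\xi$-direction, which is tangent to $\Gamma$. Hence

$$\mathcal U_s:=DG(\Gamma_s)U(\zeta(s))=\lim_j DG(\Gamma_{s-j})L_1^{-j},$$

and the same product estimate gives

$$DG(\Gamma_{-j})=\mathcal U_0L_1^j\pi_1+o(e^{-\rho j}).\tag{10}$$

The derivative of the time-$s$ map at $\Gamma_{-j}$ tends to the linearized flow. So the chain rule gives $\mathcal U_0=\mathcal U_se^{s\mathcal A_1}$. Also $c_u(\zeta(s))=c_u(\zeta(0))e^{\lambda_0s}$.

A point $(\xi,\eta)\in\Sigma$ with small $\xi>0$ reaches $(\zeta(s),\eta_n)$ for some $n$ and some $s\in(0,2)$. Its return to $\Sigma$ is $P(\xi,\eta)=G(\zeta(s),\eta_n)$, independently of the choice of $n$. With $\theta=n-s$, Eq. (9) gives

$$\xi=c_u(\zeta(0))\,c_s(\eta)\,e^{-\lambda_0\theta}(1+o(1)),\qquad P=(0,\eta^*)+\mathcal U_0e^{\theta\mathcal A_1}S(\eta)+o(e^{-\rho\theta}).$$

The errors are small in $C^1$ with respect to $(\theta,\eta)$.

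The first condition in Lemma 5 gives $S(\eta^*)\ne0$. The $\xi$-component of $DG(\Gamma_{-j})$ is a fixed nonzero multiple of $\langle p,\cdot\rangle_{-j}$, because both are pullbacks of covectors defining the tangent space of the stable manifold. By (10), the second condition shows that the $\xi$-component of $\mathcal U_0$ is nonzero.

We now eliminate $\theta$ and measure $\eta$ from $\eta^*$. Put $\kappa=\omega/\lambda_0$. There are constants $R>0$ and $\psi_0$ such that, with $\psi=\kappa\log\xi+\psi_0$ and as $(\xi,\eta)\to0$,

$$\begin{aligned}
P^\xi&=R\xi^\nu(\cos\psi+o(1)),& \partial_\xi P^\xi&=R\xi^{\nu-1}(\nu\cos\psi-\kappa\sin\psi+o(1)),\\
P^\eta,\ \partial_\eta P&=O(\xi^\nu),& \partial_\xi P^\eta&=O(\xi^{\nu-1}).
\end{aligned}\tag{11}$$

### 5.2 Infinitely many stable periodic orbits

Following the idea of Ovsyannikov and Shilnikov [1987], we look for orbits that make two rounds along the loop.

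Take any small subarc $\nu\in[\nu_-,\nu_+]$, with midpoint $\bar\nu$. Choose $\psi_+\in(0,\pi/2)$ such that $\nu\cos\psi_+<\kappa\sin\psi_+$ on it. For a large integer $k$, define $\xi_1$ and $\xi_2$ by

$$\psi(\xi_1)=-2\pi k+\theta_1,\quad\theta_1\in[0,\psi_+],$$

$$\psi(\xi_2)=-2\pi\lfloor k\bar\nu\rfloor+\theta_2,\quad\theta_2\in[\psi_+,\pi-\psi_+].$$

Then $\xi_2\asymp\xi_1^{\bar\nu}$ and $\xi_1\ll\xi_2^\nu$. By contraction, the equations $\eta_2=P^\eta(\xi_1,\eta_1)$ and $\eta_1=P^\eta(\xi_2,\eta_2)$ have a unique small solution, continuous in $(\nu,\theta_1,\theta_2)$. Write

$$DP(\xi_i,\eta_i)=\begin{pmatrix}a_i&b_i\\c_i&d_i\end{pmatrix}.$$

By (11), $a_i,c_i=O(\xi_i^{\nu-1})$ and $b_i,d_i=O(\xi_i^\nu)$. Moreover $-a_2\asymp\xi_2^{\nu-1}$.

For large $k$, three continuous functions have opposite signs on the three pairs of opposite faces of the box of $(\nu,\theta_2,\theta_1)$:

- $P^\xi(\xi_1,\eta_1)-\xi_2$ is positive at $\nu=\nu_-$ and negative at $\nu=\nu_+$, because its two terms are of order $\xi_1^\nu$ and $\xi_1^{\bar\nu}$.
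- $P^\xi(\xi_2,\eta_2)-\xi_1$ is positive at $\theta_2=\psi_+$ and negative at $\theta_2=\pi-\psi_+$.
- $a_2a_1+b_2c_1$ is negative at $\theta_1=0$ and positive at $\theta_1=\psi_+$, because on these faces the second term is smaller by a factor $O(\xi_2)$.

By the Poincaré–Miranda theorem, the three functions have a common zero. There $P$ has an orbit of period two, and $a_1=O(\xi_2\xi_1^{\nu-1})$. Consequently

$$D(P^2)=\begin{pmatrix}0&O(\xi_2^{\nu-1}\xi_1^{\nu})\\O(\xi_2^{\nu}\xi_1^{\nu-1})&O(\xi_2^{\nu-1}\xi_1^{\nu})\end{pmatrix}.$$

Rescaling the first coordinate by the factor $\sqrt{\xi_2/\xi_1}$ makes every entry $O((\xi_1\xi_2)^{\nu-1/2})$. This tends to zero because $\nu>1/2$. So the corresponding periodic orbit of (1) is exponentially stable. Its minimal period tends to infinity with $k$, since its passage near the saddle does.

Exponentially stable periodic orbits persist under small changes of $(K,\tau)$. Hence, for each $N$, the points of $H$ having such an orbit with minimal period greater than $N$ form an open and dense subset of $H$. By Baire's theorem, the intersection of these sets is residual. At each of its points there are stable orbits of unbounded periods, which proves statement 1. Any $N$ of them persist on an open set of $(K,\tau)$, which proves statement 2.

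### 5.3 Horseshoes

Statement 3 follows from (11) by Shilnikov's argument. Let $J_k$ be the $\xi$-interval on which $\psi+2\pi k\in[\psi_+,\pi-\psi_+]$. Take $N$ consecutive large values of $k$, so that these intervals lie at a common small scale $x$.

Since $\nu<1$, the map $P^\xi(\cdot,\eta)$ sends each of these intervals monotonically over all of them. On each we can therefore solve $(\bar\xi,\bar\eta)=P(\xi,\eta)$ for $(\xi,\bar\eta)$ in terms of $(\bar\xi,\eta)$. The derivative is

$$\frac{\partial(\xi,\bar\eta)}{\partial(\bar\xi,\eta)}=\begin{pmatrix}O(x^{1-\nu})&O(x)\\O(1)&O(x^\nu)\end{pmatrix},$$

which is small in the norm $\max(|\xi|,\sqrt x\,|\eta|)$. By contraction in the space of sequences, each bi-infinite itinerary through the $N$ intervals is realized by exactly one orbit with small $\eta$. This orbit depends continuously on the itinerary. This gives the conjugacy and completes the proof of the Theorem. ∎

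## 6. Conclusions

Delay-induced homoclinic loops, found numerically by Hizanidis et al. in one planar model, occur near every generic analytic SNIPER bifurcation with diagonal Pyragas feedback. They occur with both signs of the saddle quantity, at gains of order $|\mu|^{1/2}$ and delays of order $|\mu|^{-1/2}$. The resulting multistability has no finite bound: a single choice of gain and delay can support infinitely many stable periodic orbits in a bounded region of phase space.

The proof does not give an explicit $\mu_0$. It covers the planar model for all $b<1$ sufficiently close to $1$, but does not certify the particular value $b=0.95$ of the numerical study. Infinite multistability is obtained on a residual subset of a curve, whereas each finite degree of multistability holds on an open set of parameters. We have not estimated the basins of attraction.
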